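\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\seq}{\coloneqq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\Z[t^{\pm 1/2}]}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\tn}{{\tilde{n}}}
\newcommand{\txi}{{\tilde{\xi}}}
\newcommand{\ep}{\epsilon}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\wt}{wt}

\title{Quantum inflations of type A are isometries}
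\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of Fujita's theorem that the quantum inflations between the quantum Grothendieck rings of type $\mathrm{A}$ respect the canonical bases.
The inflations are visibly isometries for a bilinear form on the bosonic extension, and this form detects the canonical basis.
The argument treats all height functions at once.
It invokes neither the braid symmetries nor the invariance of the canonical basis under a change of height function, and yields the latter as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Cc_n$ be Hernandez--Leclerc's category $\Cc_\Z$ of finite-dimensional modules over the quantum loop algebra of $\mathfrak{sl}_n$.
Its Grothendieck ring has a non-commutative deformation $K_t(\Cc_n)$, due to Nakajima~\cite{Nak}, Varagnolo--Vasserot~\cite{VV} and Hernandez~\cite{Her}, with a canonical basis that specializes to the basis of simple classes.
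By Hernandez--Leclerc~\cite{HL}, each height function $\xi$ gives an isomorphism $\Psi_\xi$ from the bosonic extension $\hA_n$, an algebra with generators $e_{i,k}$ $(1 \le i < n,\ k \in \Z)$, onto a localization of $K_t(\Cc_n)$.

To prove a conjecture of Brito--Chari~\cite{BC}, Fujita~\cite{F} attached to each increasing function $\nu \colon [1,n] \to [1,\tn]$ a homomorphism $\Upsilon_\nu \colon \hA_n \to \hA_\tn$.
It sends $e_{i,k}$ to an iterated $t$-commutator of the $e_{j,k}$ with $\nu(i) \le j < \nu(i+1)$.
The composites $\Psi_{\txi,\nu,\xi} = \Psi_\txi \circ \Upsilon_\nu \circ \Psi_\xi^{-1}$ are the \textit{quantum inflations}.
The purpose of this paper is to give a simpler proof of his main result \cite[Theorems 1.1 and 4.7]{F}.

\begin{Thm}[= Theorem~\ref{Thm:main}] \label{Thm:intro}
Let $1 < n \le \tn$.
For all height functions $\xi, \txi$ and every strictly increasing $\nu \colon [1,n] \to [1,\tn]$, the quantum inflation $\Psi_{\txi,\nu,\xi}$ restricts to an injective homomorphism $K_t(\Cc_n) \to K_t(\Cc_\tn)$, which maps the canonical basis into the canonical basis.
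\end{Thm}

The proof in \cite{F} assembles three theorems.
The braid symmetries of \cite{KKOPbr, KKOPbr2} show that $\Upsilon_\nu$ exists.
The case $n = \tn$ of Theorem~\ref{Thm:intro} is quoted from \cite[Theorem 10.6]{FHOO}, where it is proved by comparison with the dual canonical basis of the quantum group, and it reduces the problem to increasing height functions.
These are then handled through the identification of fundamental characters with dual PBW generators \cite[Theorem 6.1]{HL}.

We invoke none of the three.
Let $\bM(x)$ be the constant term of $x \in \hA_n$ after normal ordering, and let $D$ be the shift $e_{i,k} \mapsto e_{i,k+1}$.
Since $\Upsilon_\nu$ does not touch the index $k$, it preserves the form $\langle x,y \rangle = \bM(x\,D(y))$.
The standard basis is orthogonal for this form, whatever the height function.
Hence the canonical basis consists, up to sign, of the integral bar-invariant elements of norm $1 + O(t^{-1})$, and the theorem follows.
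The existence of $\Upsilon_\nu$ requires no verification of relations, because $\Upsilon_\nu$ is a composite of spectral shifts and the obvious maps $e_{i,k} \mapsto e_{i,k}$.
The only computation with $q$-characters is Lemma~\ref{Lem:rel}.

Besides basic facts attached to the definitions, we quote two results.
One is the presentation of $K_t(\Cc_n)$ with its normal ordering (Theorem~\ref{Thm:pres}).
Its proof in \cite{HL} does pass through PBW bases, but it is needed even to state Theorem~\ref{Thm:intro}, and we use only its statement.
The other is the positivity of structure constants \cite{VV}.
It is not invoked in \cite{F}, and serves here only to fix a sign.

The tools have the following sources.
The form $\langle \cdot, \cdot \rangle$ is that of Kashiwara--Kim--Oh--Park~\cite{KKOPgl}, and agrees up to a twist with an earlier one of Oh--Park~\cite{OP}.
Its symmetry and the almost orthonormality of the canonical basis are obtained in \cite{KKOPgl} within the theory of global bases; we prove them directly.
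The closest precedents for our argument are \cite{KKOPbr2}, where the braid symmetries are shown to preserve the form and the global basis, and Y.~Li's work~\cite{Li}, where edge contractions of quantum groups are shown to preserve inner products.
Recognizing a signed basis by its norm is a device of Kashiwara and Lusztig \cite[\S14.2]{Lus}, and removing the sign by positivity is also standard.

\subsection*{Organization}
Notation is fixed in \S\ref{Sec:prel}.
In \S\ref{Sec:qGroth}, we state what we use about $K_t(\Cc_n)$ and prove two relations among the fundamental characters.
In \S\ref{Sec:main}, we construct the quantum inflations, prove Theorem~\ref{Thm:intro}, and recover Brito--Chari's conjecture.

\section{Preliminaries} \label{Sec:prel}

In this section, we label the fundamental modules by segments and write down their $q$-characters.

\subsection{Notation}
We write $\delta(P) \in \{0,1\}$ for the truth value of a statement $P$, and $[a,b]$ for an interval of integers.
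Fix $n > 1$ and put $I_n \seq [1,n-1]$.
Take orthonormal vectors $\ep_a$ indexed by $a \in \Z/n\Z$.
The nonzero vectors $\ep_a - \ep_b$ form the root system $R_n$, and those with $1 \le a < b \le n$ form the set $R_n^+$ of positive roots.
The simple roots are $\alpha_i \seq \ep_i - \ep_{i+1}$, with reflections $s_i$ $(i \in I_n)$.

Let $\cM_n$ be the group of Laurent monomials in the variables $Y_{i,p}$ indexed by $\hI_n \seq \{(i,p) \in I_n \times \Z \mid p-i \in 2\Z\}$, and $\cM_n^+$ the submonoid generated by these variables.
A \textit{segment} is a pair of integers $u = (a,b)$ with $a < b < a+n$.
We identify it with $(b-a,a+b) \in \hI_n$ and put
\[ y_u = y_{a,b} \seq Y_{b-a,a+b}, \qquad p(u) \seq a+b, \qquad Du \seq (b,a+n). \]
We also set $y_{a,a} = y_{a,a+n} \seq 1$.
Define homomorphisms $\wt$ and $\deg$ on $\cM_n$ by
\[ \wt y_{a,b} \seq \ep_a - \ep_b, \qquad \deg y_{a,b} \seq (b-a)(a+n-b), \]
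and abbreviate $(m|m') \seq (\wt m, \wt m')$.
The bijection $D$ raises $p$ by $n$.
It induces an automorphism $y_u \mapsto y_{Du}$ of $\cM_n$, which negates $\wt$.

\subsection{Fundamental $q$-characters}
The simple modules $L(m)$ of $\Cc_n$ are indexed by $m \in \cM_n^+$.
Let $F_u$ be the $q$-character of the fundamental module $L(y_u)$.
In terms of segments, the usual sum over one-column tableaux \cite{FR, NakAD} reads
\begin{equation} \label{eq:F}
F_{a,b} = \sum_{c_a \ge c_{a+1} \ge \cdots \ge c_{b-1}} \ \prod_{s=a}^{b-1} x_{s,c_s}, \qquad x_{s,c} \seq y_{s,c}\, y_{s+1,c}^{-1},
\end{equation}
where $c_s \in [s+1,s+n]$.
(The entries of the column are the numbers $c_s - s$.)
All the terms of $F_u$ have the same value of $\wt$, and $y_u$ is the unique term of highest degree.
We have $D(F_u) = F_{Du}$, since $D \colon Y_{i,p} \mapsto Y_{n-i,p+n}$ is the diagram automorphism followed by a spectral shift.

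\section{Quantum Grothendieck rings of type $\mathrm{A}$} \label{Sec:qGroth}

In this section, we describe $K_t(\Cc_n)$, its canonical basis and its presentations.
The conventions agree with those of \cite{F}.

\subsection{Definition}
The quantum torus $\cY_{n,t}$ is the free $\Zt$-module on $\cM_n$ with the product $m * m' \seq t^{\Nn(m,m')/2} mm'$, where $\Nn$ is a skew-symmetric bilinear form built from the inverse quantum Cartan matrix.
By \cite[Proposition 3.2]{HL}, it is given by
\begin{equation} \label{eq:N}
\Nn(y_u,y_v) = (y_u|y_v) \quad \text{if $p(u) \le p(v)$ and $u \neq v$}.
\end{equation}
(If $p(u) = p(v)$, the segments are strictly nested and both sides vanish.)
In particular, $\Nn(m,m') \equiv (m|m') \bmod 2$ for all $m,m' \in \cM_n$, and $D$ is an automorphism of $\cY_{n,t}$.
The \textit{bar-involution} is the anti-involution that fixes $\cM_n$ pointwise and inverts $t^{1/2}$.
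We omit the symbol $*$ except between Laurent monomials.

In type $\mathrm{A}$, the fundamental $(q,t)$-characters are the $F_u$ themselves \cite[\S9]{HO}.
Thus the \textit{quantum Grothendieck ring} $K_t(\Cc_n)$ is the $\Zt$-subalgebra of $\cY_{n,t}$ generated by the $F_u$.
We denote its extension of scalars to $\Q(t^{1/2})$ by $K_t(\Cc_n)_{loc}$.

In any $\Q(t^{1/2})$-algebra, put
\[ \{x,y\} \seq \frac{t^{1/2}xy - t^{-1/2}yx}{t-t^{-1}}. \]
For $m,m' \in \cM_n$, this bracket is
\begin{equation} \label{eq:br}
\{m,m'\} = \frac{t^r - t^{-r}}{t-t^{-1}}\, mm' \quad \text{if $\Nn(m,m') = 2r-1$}.
\end{equation}

The following relations are known (cf.~\cite[Proposition 4.3]{KKK}).
We read them off from \eqref{eq:F}.

\begin{Lem} \label{Lem:rel} \hfill
\begin{enumerate}
\item If $a<b<c<a+n$, then $\{F_{a,b}, F_{b,c}\} = F_{a,c}$.
\item If $p(u) \le p(v)$, then $F_u F_{Dv} = t^{-(y_u|y_v)} F_{Dv} F_u + (1-t^{-2})\,\delta(u=v)$.
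\end{enumerate}
\end{Lem}

\begin{proof}
For segments $(a,c)$ and $(b,d)$ with $a \le b$, we have
\begin{equation} \label{eq:N2}
\Nn(y_{a,c}, y_{b,d}) = (y_{a,c}|y_{b,d}) - 2\delta(a=b,\ c \ge d).
\end{equation}
Indeed, by \eqref{eq:N} this reads $0=0$ if $a<b$ and $c>d$, it reads $-1 = 1-2$ if $a=b$ and $c>d$, and it reads $0=2-2$ if the segments are equal.
The other cases are \eqref{eq:N} itself.
For $r<s$, it follows that
\[ \Nn(x_{r,c}, x_{s,d}) = (x_{r,c}|x_{s,d}) + 2\delta(s=r+1,\ c \ge d). \]
Here the correction can come only from the factors $y_{r+1,c}^{-1}$ and $y_{s,d}$, and neither of them is $1$ when $s=r+1$ and $c \ge d$.
Therefore, if $m$ is a term of $F_{a,b}$ and $m'$ is a term of $F_{b',c}$ with $b \le b'$, then
\[ \Nn(m,m') = (y_{a,b}|y_{b',c}) + 2\kappa, \]
where $\kappa = 1$ if $b=b'$ and the sequences indexing $m$ and $m'$ in \eqref{eq:F} concatenate to a weakly decreasing sequence, and $\kappa = 0$ otherwise.

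In (1), we have $(y_{a,b}|y_{b,c}) = -1$.
So $\{m,m'\} = \kappa\, mm'$ by \eqref{eq:br}, and these terms add up to $F_{a,c}$.

In (2), write $u=(a,b)$ and $v=(c,d)$.
If $u=v$, then $(y_u|y_{Du}) = -2$, and $\kappa = 1$ only when both sequences are constantly $a+n$.
In that case $mm'=1$, so $m*m' - t^{-2}m'*m = (1-t^{-2})\kappa$ for every pair of terms, as required.
If $u \neq v$, then $b<d$ or $a<c$.
When $b<d$, we have $\kappa=0$ for all the terms of $F_u$ and $F_{Dv}$, which gives the relation.
When $a<c$, the same holds for $F_{Du}$ and $F_{D^2v}$, and we apply $D^{-1}$.
\end{proof}

\subsection{Canonical bases}
For $m = y_{u_1} \cdots y_{u_d} \in \cM_n^+$ with $p(u_1) \ge \cdots \ge p(u_d)$, the element
\[ E_t(m) \seq t^{-\sum_{k<l} \Nn(y_{u_k},y_{u_l})/2}\, F_{u_1} \cdots F_{u_d} \]
depends only on $m$.
These elements form the \textit{standard basis} of $K_t(\Cc_n)$ over $\Zt$ \cite{Her}.
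Since $E_t(m)$ is $m$ plus terms of lower degree, induction on the top degree shows that
\begin{equation} \label{eq:sat}
K_t(\Cc_n)_{loc} \cap \cY_{n,t} = K_t(\Cc_n).
\end{equation}

\begin{Thm}[{\cite{Nak, Her, VV}, see also \cite[\S5]{HL}}] \label{Thm:canon} \hfill
\begin{enumerate}
\item For $m \in \cM_n^+$, there is a unique bar-invariant element
\[ L_t(m) \in E_t(m) + \sum_{\deg m' < \deg m} t^{-1}\Z[t^{-1}]\, E_t(m'). \]
\item The structure constants of the basis $\{L_t(m)\}$ lie in $\Z_{\ge 0}[t^{\pm 1/2}]$.
\end{enumerate}
\end{Thm}

This basis is the \textit{canonical basis}, and $L_t(m)$ is the $(q,t)$-character $\chi_{q,t}(L(m))$.
Note that $L_t(y_u) = F_u$.

\subsection{Presentations}
A \textit{height function} is a map $\xi \colon I_n \to \Z$ such that $\xi(1)$ is odd and consecutive values differ by $\pm 1$.
Let $\tau$ be the product of all the $s_i$, arranged from left to right by increasing $\xi(i)$.
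The bijection $\phi_\xi \colon \hI_n \to R_n^+ \times \Z$ of \cite[\S2.2]{HL} sends $(i,\xi(i))$ to $(\sum_{j \colon \xi(j)-\xi(i) = |j-i|} \alpha_j, 0)$.
If it sends $(i,p)$ to $(\alpha,k)$, then it sends $(i,p \pm 2)$ to whichever of $(\tau^{\pm 1}\alpha,k)$ and $(-\tau^{\pm 1}\alpha, k \pm 1)$ lies in $R_n^+ \times \Z$.

We regard $\phi_\xi$ as a function of segments, and need only three standard properties.
\begin{itemize}
\item[(P1)] If $\phi_\xi(u) = (\alpha,k)$, then $\phi_\xi(Du) = (\alpha,k+1)$.
\item[(P2)] There is an isometry $g$ of the root lattice, permuting $R_n$, such that $\wt y_u = (-1)^k g(\alpha)$ whenever $\phi_\xi(u) = (\alpha,k)$.
\item[(P3)] For $\xi_0(i) \seq i$, the map $\phi_{\xi_0}$ sends the segment $(i,i+1)$ to $(\alpha_i,1)$ for $i \in I_n$.
\end{itemize}
Property (P1) says that $D$ is the shift functor on the Auslander--Reiten quiver of the derived category \cite{Hap}, \cite[\S2.3]{HL}, and (P3) is immediate.
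For (P2), put $w(u) \seq (-1)^k\alpha$.
By \cite[Proposition 3.2]{HL}, we have $(w(u),w(v)) = \Nn(y_u,y_v) = (y_u|y_v)$ if $p(u)<p(v)$.
The outer terms do not change when $v$ is replaced by $D^2v$, so they agree for all $u,v$.
Hence $w(u) \mapsto \wt y_u$ defines $g$.

\begin{Def}
The \textit{bosonic extension} $\hA_n$ is the $\Q(t^{1/2})$-algebra with generators $e_{i,k}$ $(i \in I_n,\ k \in \Z)$ and the following relations.
\begin{itemize}
\item[(R1)] $e_{i,k}^2 e_{j,k} - (t+t^{-1}) e_{i,k}e_{j,k}e_{i,k} + e_{j,k}e_{i,k}^2 = 0$ if $|i-j|=1$, and $e_{i,k}e_{j,k} = e_{j,k}e_{i,k}$ if $|i-j|>1$.
\item[(R2)] $e_{i,k}e_{j,l} = t^{(-1)^{k+l}(\alpha_i,\alpha_j)} e_{j,l}e_{i,k} + (1-t^{-2})\,\delta(i=j,\ l=k+1)$ if $k<l$.
\end{itemize}
A word $e_{i_1,k_1} \cdots e_{i_d,k_d}$ is \textit{normal} if $k_1 \ge \cdots \ge k_d$.
By (R2), the normal words span $\hA_n$.
\end{Def}

\begin{Thm}[{\cite[Theorem 7.3]{HL}, and \cite[\S4]{KKOPgl} for (2)}] \label{Thm:pres} \hfill
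\begin{enumerate}
\item Each height function $\xi$ gives a $\Q(t^{1/2})$-algebra isomorphism $\Psi_\xi \colon \hA_n \to K_t(\Cc_n)_{loc}$ such that $\Psi_\xi(e_{i,k}) = F_u$ when $\phi_\xi(u) = (\alpha_i,k)$.
\item The subalgebra $\hA_n[k]$ generated by the $e_{i,k}$ $(i \in I_n)$ is presented by {\rm (R1)}, and the multiplication $\hA_n[l] \otimes \hA_n[l-1] \otimes \cdots \otimes \hA_n[k] \to \hA_n$ is injective for all $k \le l$.
\end{enumerate}
\end{Thm}

We use (2) only to know that there is a linear form $\bM$ on $\hA_n$ with $\bM(1)=1$ that kills all nonempty normal words.
We denote the automorphism $e_{i,k} \mapsto e_{i,k+1}$ of $\hA_n$ again by $D$.
By (P1), every $\Psi_\xi$ commutes with $D$.

\section{Quantum inflations} \label{Sec:main}

In this section, we fix $1 < n \le \tn$.
We construct the quantum inflations in \S\ref{Ssec:const}, and check that they are integral in \S\ref{Ssec:int} and isometric in \S\ref{Ssec:form}.
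The main theorem follows in \S\ref{Ssec:main}.

\subsection{Construction} \label{Ssec:const}
For $1 \le a < b \le n$ and $k \in \Z$, define $e_k(a,b) \in \hA_n$ by $e_k(a,a+1) \seq e_{a,k}$ and $e_k(a,b) \seq \{e_{a,k}, e_k(a+1,b)\}$ if $b>a+1$.
By (P3) and Lemma~\ref{Lem:rel}~(1),
\begin{equation} \label{eq:xi0}
\Psi_{\xi_0}(e_k(a,b)) = D^{k-1}(F_{a,b}).
\end{equation}
Every $F_u$ arises in this way, because the $D$-orbit of a segment $(a,b)$ consists of all pairs of consecutive elements of $\{a,b\} + n\Z$.
We write $\txi_0$ for the height function $i \mapsto i$ on $I_\tn$.

\begin{Prop} \label{Prop:exist}
Let $\mu \colon \Z \to \Z$ be strictly increasing, with $\mu(a+n) = \mu(a) + \tn$ for all $a$.
Then $F_{a,b} \mapsto F_{\mu(a),\mu(b)}$ defines a $\Q(t^{1/2})$-algebra homomorphism $\mu_* \colon K_t(\Cc_n)_{loc} \to K_t(\Cc_\tn)_{loc}$.
\end{Prop}

\begin{proof}
The assertion is stable under composition, and it holds for translations, which give spectral shifts.
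Next, let $\tn = n+1$ and let $\mu = \iota_n$ be the map that is the identity on $[1,n]$.
Clearly $e_{i,k} \mapsto e_{i,k}$ defines a homomorphism $\hA_n \to \hA_{n+1}$.
Transported by $\Psi_{\xi_0}$ and $\Psi_{\txi_0}$, it sends $D^k(F_{a,b})$ to $D^k(F_{a,b})$ for $1 \le a<b \le n$, by \eqref{eq:xi0}.
This is the required map, as the action of any $\mu$ on segments commutes with $D$.

In general, we use induction on $\tn-n$.
If $\tn=n$, then $\mu$ is a translation.
Otherwise, after a translation of the target, the image of $\mu$ lies in $\Z \setminus \tn\Z$.
This is the image of $\iota_{\tn-1}$, so $\mu$ factors through $\iota_{\tn-1}$.
\end{proof}

Let $\nu \colon [1,n] \to [1,\tn]$ be strictly increasing, and extend it to $\Z$ by $\nu(a+n) = \nu(a)+\tn$.
By \eqref{eq:xi0}, the homomorphism $\Upsilon_\nu \seq \Psi_{\txi_0}^{-1} \circ \nu_* \circ \Psi_{\xi_0}$ satisfies
\begin{equation} \label{eq:Ups}
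\Upsilon_\nu(e_{i,k}) = e_k(\nu(i),\nu(i+1)).
\end{equation}
This is the formula by which $\Upsilon_\nu$ is defined in \cite{F}.

\begin{Def}[{\cite[Definition 4.4]{F}}]
For height functions $\xi$ on $I_n$ and $\txi$ on $I_\tn$, the \textit{quantum inflation} is $\Psi_{\txi,\nu,\xi} \seq \Psi_\txi \circ \Upsilon_\nu \circ \Psi_\xi^{-1}$.
\end{Def}

\subsection{Integrality} \label{Ssec:int}
For $\alpha \in R_n^+$, we define a $D$-stable set $B(\alpha) \subset \hA_n$ of iterated brackets.
Put $B(\alpha_i) \seq \{ e_{i,k} \mid k \in \Z \}$.
For a non-simple $\alpha$, let $B(\alpha)$ consist of all $\{f,f'\}$ with $f \in B(\beta)$ and $f' \in B(\gamma)$, where $\beta,\gamma \in R_n^+$ and $\beta+\gamma=\alpha$.
Let $B_n$ be the union of the $B(\alpha)$.

\begin{Lem} \label{Lem:B}
For every height function $\xi$, the set $\Psi_\xi(B_n)$ contains all the $F_u$ and consists of bar-invariant elements of $K_t(\Cc_n)$.
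\end{Lem}

\begin{proof}
Take $g$ as in (P2).
Both assertions are proved by induction on the height of a root $\alpha$, the case of a simple root being clear.

Let $u=(a,b)$ and $\phi_\xi(u) = (\alpha,k)$, with $\alpha = \beta+\gamma$ for some $\beta,\gamma \in R_n^+$.
The roots $(-1)^k g(\beta)$ and $(-1)^k g(\gamma)$ add up to $\ep_a - \ep_b$.
So they are $\ep_a - \ep_c$ and $\ep_c - \ep_b$ in some order, where $a<c<a+n$ and $c \neq b$.
Lemma~\ref{Lem:rel}~(1) gives
\[ F_u = \{F_{a,c},F_{c,b}\} \ \text{ if $c<b$}, \qquad D(F_u) = \{F_{b,c},F_{c,a+n}\} \ \text{ if $c>b$}. \]
By (P2), $\phi_\xi$ attaches the roots $\beta$ and $\gamma$ to the two segments in the bracket.
Hence $F_u \in \Psi_\xi(B(\alpha))$.

Next, we claim that each element of $\Psi_\xi(B(\alpha))$ is a bar-invariant element of $\cY_{n,t}$ whose monomials $m$ satisfy $\wt m \equiv g(\alpha)$ modulo twice the root lattice.
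If $m$ and $m'$ are such monomials for $\beta$ and $\gamma$, with $\beta+\gamma=\alpha$, then $\Nn(m,m') \equiv (\beta,\gamma) = -1 \bmod 2$.
By \eqref{eq:br}, $\{m,m'\}$ is then $mm'$ times a bar-invariant element of $\Z[t^{\pm 1}]$.
This proves the claim, and \eqref{eq:sat} completes the proof.
\end{proof}

\begin{Cor} \label{Cor:int}
The map $\Psi_{\txi,\nu,\xi}$ sends $K_t(\Cc_n)$ into $K_t(\Cc_\tn)$ and commutes with the bar-involutions.
\end{Cor}

\begin{proof}
By \eqref{eq:Ups}, $\Upsilon_\nu$ maps $B(\ep_a-\ep_b)$ into $B(\ep_{\nu(a)} - \ep_{\nu(b)})$.
So $\Psi_{\txi,\nu,\xi}$ sends the generators $F_u$ to bar-invariant elements of $K_t(\Cc_\tn)$.
\end{proof}

\subsection{The bilinear form} \label{Ssec:form}
Following \cite{KKOPgl}, put $\langle x,y \rangle \seq \bM(x\,D(y))$ for $x,y \in \hA_n$.
By \eqref{eq:Ups}, $\Upsilon_\nu$ commutes with $D$ and sends a nonempty normal word to a linear combination of such words.
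Hence
\begin{equation} \label{eq:isom}
\langle \Upsilon_\nu(x), \Upsilon_\nu(y) \rangle = \langle x,y \rangle.
\end{equation}
To compute the form, we identify $\hA_n$ with $K_t(\Cc_n)_{loc}$ through $\Psi_\xi$, for an arbitrary height function $\xi$.

\begin{Lem} \label{Lem:M} \hfill
\begin{enumerate}
\item We have $\bM(xy) = \bM(y\,D^2(x))$, and the form $\langle \cdot,\cdot \rangle$ is symmetric.
\item If $x$ is a product of elements $F_v$ with $p(v) \ge p(u)$, then $\bM(xF_u) = 0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The elements $x$ for which the identity holds for all $y$ form a subalgebra.
So we may assume that $x = e_{i,k}$ and that $y$ is a normal word.
Reordering either $e_{i,k}\,y$ or $y\,e_{i,k+2}$ by (R2) produces one nonempty normal word, together with the normal words obtained from $y$ by deleting one letter $e_{i,k+1}$.
Thus both sides are $1-t^{-2}$ if $y$ is the word $e_{i,k+1}$, and $0$ otherwise.
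Since $\bM \circ D = \bM$, we get $\langle x,y \rangle = \bM(D(y)D^2(x)) = \langle y,x \rangle$ for all $x,y$.

(2) For $j \ge 1$, the element $D^{-2j}(F_u)$ commutes with $x$ up to a power of $t$, by Lemma~\ref{Lem:rel}~(2).
Using (1) repeatedly, we see that $\bM(xF_u)$ is a multiple of $\bM(x\,D^{-2j}(F_u))$.
Expand $x$ and $F_u$ in words.
As $F_u \in B_n$, we may take the words for $F_u$ to be nonempty with no repeated first index.
For large $j$, a letter $e_{i,k}$ coming from $D^{-2j}(F_u)$ therefore meets no letter $e_{i,k \pm 1}$, and it survives the reordering by (R2).
Hence $\bM(x\,D^{-2j}(F_u)) = 0$.
\end{proof}

\begin{Prop} \label{Prop:orth}
We have $\langle E_t(m), E_t(m') \rangle = 0$ for $m \neq m'$, and $\langle E_t(m), E_t(m) \rangle \in 1 + t^{-1}\Z[t^{-1}]$.
Consequently,
\begin{equation} \label{eq:orth}
\langle L_t(m), L_t(m') \rangle \in \delta(m=m') + t^{-1}\Z[t^{-1}].
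\end{equation}
\end{Prop}

\begin{proof}
We use induction on the number of factors of $mm'$, starting from $\langle 1,1 \rangle = 1$.
Choose a factor $y_u$ of $mm'$ with $p(u)$ minimal.
By symmetry, we may assume that it divides $m$.
Write $m' = m''y_u^r$ with $r \ge 0$ maximal, and put $c \seq \Nn(m,y_u)$ and $c' \seq \Nn(m',y_u)$.
Then
\[ E_t(m) = t^{-c/2} E_t(m/y_u) F_u, \qquad E_t(m') = t^{-rc'/2} E_t(m'') F_u^r. \]
By \eqref{eq:N}, we have $c' = -(y_u|m'')$.
So Lemma~\ref{Lem:rel}~(2) gives
\begin{align*}
F_u\, D(E_t(m'')) &= t^{c'} D(E_t(m''))\, F_u, \\
F_u F_{Du}^{\,r} &= t^{-2r} F_{Du}^{\,r} F_u + (1-t^{-2r}) F_{Du}^{\,r-1}.
\end{align*}
We use these to move the last factor $F_u$ of $E_t(m)$ to the right end of $E_t(m)\,D(E_t(m'))$.
The term in which it arrives there is killed by $\bM$, by Lemma~\ref{Lem:M}~(2).
What remains is
\[ \langle E_t(m), E_t(m') \rangle = t^{(c'-c)/2} (1-t^{-2r}) \langle E_t(m/y_u), E_t(m'/y_u) \rangle, \]
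to be read as $0$ when $r=0$.
Since $c=c'$ when $m=m'$, the induction is complete.
Finally, \eqref{eq:orth} follows from Theorem~\ref{Thm:canon}~(1).
\end{proof}

\subsection{Compatibility with canonical bases} \label{Ssec:main}

\begin{Thm} \label{Thm:main}
For all $\xi$, $\txi$ and $\nu$, there is an injective map $\psi = \psi_{\txi,\nu,\xi} \colon \cM_n^+ \to \cM_\tn^+$ such that
\[ \Psi_{\txi,\nu,\xi}(L_t(m)) = L_t(\psi(m)) \quad \text{for all $m \in \cM_n^+$}. \]
Hence $\Psi_{\txi,\nu,\xi}$ embeds the $\Zt$-algebra $K_t(\Cc_n)$ into $K_t(\Cc_\tn)$, compatibly with the bar-involutions and the canonical bases.
\end{Thm}

\begin{proof}
Put $\Psi \seq \Psi_{\txi,\nu,\xi}$.
By Corollary~\ref{Cor:int}, we have $\Psi(L_t(m)) = \sum_z c_z L_t(z)$ with bar-invariant coefficients $c_z \in \Zt$.
By \eqref{eq:isom} and \eqref{eq:orth}, the pairing of this element with itself lies in $1+t^{-1}\Z[t^{-1}]$.
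Let $t^d$ be the highest power of $t$ occurring in any of the $c_z$, and let $a_z \in \Z$ be its coefficient in $c_z$.
By \eqref{eq:orth} for $\tn$, the same pairing has leading term $t^{2d} \sum_z a_z^2$.
Thus $d=0$ and $\sum_z a_z^2=1$, and bar-invariance forces $c_z = a_z$.
We obtain
\[ \Psi(L_t(m)) = \sigma_m L_t(\psi(m)), \qquad \sigma_m = \pm 1, \]
for some map $\psi$.
If $\psi(m) = \psi(m')$, then $\langle L_t(m), L_t(m') \rangle$ has constant term $\pm 1$, so $m=m'$.

It remains to determine the signs.
Suppose that all the elements $\Psi_\txi(\Upsilon_\nu(e_{i,k}))$ belong to the canonical basis.
Since words span $\hA_n$, a given $L_t(m)$ occurs in $\Psi_\xi(w)$ with a coefficient $c \neq 0$ for some word $w$.
Then $L_t(\psi(m))$ occurs in $\Psi_\txi(\Upsilon_\nu(w))$ with the coefficient $\sigma_m c$.
Both $\Psi_\xi(w)$ and $\Psi_\txi(\Upsilon_\nu(w))$ are products of canonical basis elements, so $\sigma_m=1$ by Theorem~\ref{Thm:canon}~(2).

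The supposition is obvious when $\nu$ is the identity and $n=\tn$, so the theorem holds in that case.
In general, \eqref{eq:xi0} and \eqref{eq:Ups} show that $\Psi_\txi(\Upsilon_\nu(e_{i,k}))$ is the image of a fundamental character under $\Psi_{\txi,\mathrm{id},\txi_0}$.
By the case just proved, the supposition always holds.
\end{proof}

\subsection{Brito--Chari's conjecture}
For increasing height functions, we also recover the explicit form of $\psi$ given in \cite[Proposition 4.8]{F}.

\begin{Cor} \label{Cor:incr}
Let $\xi = \xi_0+2c$ and $\txi = \txi_0 + 2\tilde{c}$, and put $\mu(a) \seq \nu(a-c)+\tilde{c}$.
Then $\psi_{\txi,\nu,\xi}$ is the monoid homomorphism given by $y_{a,b} \mapsto y_{\mu(a),\mu(b)}$.
\end{Cor}

\begin{proof}
Denote this homomorphism by $\mu$ as well.
It preserves $\Nn$ by \eqref{eq:N2}.
Adding $2c$ to a height function translates the segments by $c$, so $\Psi_{\txi,\nu,\xi} = \mu_*$.
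Now $\mu_*(E_t(m))$ is $\mu(m)$ plus terms of lower degree, and hence contains $L_t(\mu(m))$ with coefficient $1$.
By Theorems~\ref{Thm:canon}~(1) and \ref{Thm:main}, all of its coefficients other than that of $L_t(\psi(m))$ lie in $t^{-1}\Z[t^{-1}]$.
Thus $\psi(m) = \mu(m)$.
\end{proof}

Take $\tn = \ell n$, $\nu(a) = \ell a$ and $c = \tilde{c} = 0$, so that $\psi(Y_{i,p}) = Y_{\ell i,\ell p}$.
By \cite{Nak}, $L_t(m)$ specializes to the $q$-character of $L(m)$ at $t^{1/2}=1$.
The ring homomorphism $[L(Y_{i,p})] \mapsto [L(Y_{\ell i,\ell p})]$ therefore sends every simple class $[L(m)]$ to $[L(\psi(m))]$.
This is \cite[Conjecture 3.2]{BC}, first proved in \cite{F}.

\begin{thebibliography}{99}

\bibitem{BC}
M.~Brito and V.~Chari.
Higher order Kirillov--Reshetikhin modules for $\mathbf{U}_q(A_n^{(1)})$, imaginary modules and monoidal categorification.
{\it J. Reine Angew. Math.}, 804:221--262, 2023.

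\bibitem{FR}
E.~Frenkel and N.~Reshetikhin.
The $q$-characters of representations of quantum affine algebras and deformations of $\mathscr{W}$-algebras.
{\it Contemp. Math.}, 248:163--205, 1999.

\bibitem{F}
R.~Fujita.
Inflations among quantum Grothendieck rings of type A.
\texttt{arXiv:2412.11881}, 2024.

\bibitem{FHOO}
R.~Fujita, D.~Hernandez, S.-j.~Oh, and H.~Oya.
Isomorphisms among quantum Grothendieck rings and propagation of positivity.
{\it J. Reine Angew. Math.}, 785:117--185, 2022.

\bibitem{Hap}
D.~Happel.
{\it Triangulated categories in the representation theory of finite-dimensional algebras}.
Cambridge University Press, 1988.

\bibitem{Her}
D.~Hernandez.
Algebraic approach to $q,t$-characters.
{\it Adv. Math.}, 187(1):1--52, 2004.

\bibitem{HL}
D.~Hernandez and B.~Leclerc.
Quantum Grothendieck rings and derived Hall algebras.
{\it J. Reine Angew. Math.}, 701:77--126, 2015.

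\bibitem{HO}
D.~Hernandez and H.~Oya.
Quantum Grothendieck ring isomorphisms, cluster algebras and Kazhdan--Lusztig algorithm.
{\it Adv. Math.}, 347:192--272, 2019.

\bibitem{KKK}
S.-J.~Kang, M.~Kashiwara, and M.~Kim.
Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras.
{\it Invent. Math.}, 211(2):591--685, 2018.

\bibitem{KKOPbr}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park.
Braid group action on the module category of quantum affine algebras.
{\it Proc. Japan Acad. Ser. A Math. Sci.}, 97(3):13--18, 2021.

\bibitem{KKOPbr2}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park.
Braid symmetries on bosonic extensions.
\texttt{arXiv:2408.07312}, 2024.

\bibitem{KKOPgl}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park.
Global bases for bosonic extensions of quantum unipotent coordinate rings.
{\it Proc. Lond. Math. Soc.}, 2025. \texttt{arXiv:2406.13160}.

\bibitem{Li}
Y.~Li.
Quantum groups and edge contractions.
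\texttt{arXiv:2308.16306}, 2023.

\bibitem{Lus}
G.~Lusztig.
{\it Introduction to quantum groups}.
Birkh\"auser, Boston, 1993.

\bibitem{NakAD}
H.~Nakajima.
$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$.
{\it Contemp. Math.}, 325:141--160, 2003.

\bibitem{Nak}
H.~Nakajima.
Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras.
{\it Ann. of Math. (2)}, 160(3):1057--1097, 2004.

\bibitem{OP}
S.-j.~Oh and E.~Park.
PBW theory for bosonic extensions of quantum groups.
\texttt{arXiv:2401.04878}, 2024.

\bibitem{VV}
M.~Varagnolo and E.~Vasserot.
Perverse sheaves and quantum Grothendieck rings.
In {\it Studies in memory of Issai Schur}, volume 210 of {\it Progr. Math.}, pages 345--365. Birkh\"auser, Boston, 2003.

\end{thebibliography}

\end{document}
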